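\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Sym}{\mathrm{Sym}}
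\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Jacobians with Prescribed Real Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every order in a totally real field of degree $g \le 5$ is the full endomorphism ring of the Jacobians of infinitely many smooth curves of genus $g$ over $\overline{\Qb}$. We also obtain a result for quintic fields in positive characteristic, and a partial result in degree six, the last degree in which such curves are predicted by counting dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Jacobians with real multiplication have been studied since the work of Humbert. A standard example is the family of genus two curves
\begin{equation}
y^2 = x^5 - 5x^3 + 5x + t,
\end{equation}
whose Jacobians carry an action of $\Zb[(1+\sqrt5)/2]$. In higher genus, the known explicit families come from curves with automorphisms or from isogenies of elliptic curves, and the fields that act are subfields of cyclotomic fields (see e.g.\ \cite{Mestre, TTV, Ellenberg}).

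Let $\Oc$ be an order in a totally real field $F$ of degree $g \ge 2$. It is easy to write down principally polarized abelian varieties of dimension $g$ with endomorphism ring $\Oc$. The corresponding inverse problem for Jacobians asks for a smooth projective curve $C$ of genus $g$ such that
\begin{equation}
\label{eq:main}
\End(\Jac(C)) \cong \Oc.
\end{equation}
Here and below, endomorphisms are taken over an algebraically closed field.

Denote by $\Ac_g$ the moduli space of principally polarized abelian varieties, and by $\Tc_g \subset \Ac_g$ the closure of the locus of Jacobians. A solution of \eqref{eq:main} is a point where $\Tc_g$ meets a Hilbert modular variety. The expected dimension of this intersection is
\begin{equation}
\label{eq:eg}
e(g) := g - \frac{(g-2)(g-3)}{2},
\end{equation}
which equals $2, 3, 3, 2, 0$ for $g = 2, \dots, 6$ and is negative afterwards.

For $g \le 3$ we have $\Tc_g = \Ac_g$. For $g \ge 4$, no Hilbert modular variety lies inside $\Tc_g$ \cite{dJZ, BM}. When $g = 4$ they still meet, because $\Tc_4$ is the zero set of a modular form. From $g = 5$ on, $\Tc_g$ is no longer a divisor and this argument is not available. Density criteria for Hodge loci, as in \cite{CP, BKU}, apply to the union of all Hecke translates of a Hilbert modular variety, so they do not control the order. Equidistribution, as in \cite{TT}, says nothing about any given field. Our main result treats all orders up to degree five.

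\begin{thm}
\label{thm:main}
Let $F$ be a totally real field of degree $g$ with $2 \le g \le 5$.
\begin{enumerate}[(1)]
\item For every order $\Oc \subset F$, there are infinitely many smooth projective curves $C$ of genus $g$ over $\overline\Qb$ satisfying \eqref{eq:main}.
\item If $g = 5$ and $p \equiv 1 \pmod 3$ is prime, there are infinitely many ordinary smooth projective curves of genus five over $\overline\Fb_p$ whose Jacobians admit an action of the maximal order $\Oc_F$.
\end{enumerate}
\end{thm}

The new case is $g = 5$. The cases $g \le 4$ are surely known to experts, and are included because the same proof covers them. Call a number field \textit{primitive} if its only proper subfield is $\Qb$. As $e(6) = 0$, we expect the following in the next degree.

\begin{conj}
\label{conj:6}
For all but finitely many orders $\Oc$ in primitive totally real sextic fields, some smooth curve of genus six satisfies \eqref{eq:main}.
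\end{conj}

To prove Theorem \ref{thm:main}, we first show that a single point of $\Tc_g$ on the Hilbert modular variety is enough, even if it comes from a singular curve (Prop.\ \ref{prop:red}). For a Gorenstein quintic order, we construct a Hermitian lattice whose trace form is unimodular over the Eisenstein integers. The classification of such lattices in small rank then yields a product of five elliptic curves with an action of $\Oc$ (section \ref{sec:herm}). For the remaining orders, we restrict the cycle class of $\Tc_5$ to the Hilbert modular variety (section \ref{sec:class}).

We do not prove Conjecture \ref{conj:6}. In the last section, we show that all but finitely many of these orders act on the Jacobian of a smooth curve of genus six (see Theorem \ref{thm:six}), without excluding further endomorphisms.

\section{Preliminaries}

Let $F$ be totally real of degree $g \ge 2$. We equip $F^2$ with the alternating $\Qb$-bilinear form $\psi(x, y) := \tr_{F/\Qb}(x_1y_2 - x_2y_1)$.

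\begin{defi}
A $\Zb$-lattice $L \subset F^2$ is \textit{unimodular} if it equals its dual with respect to $\psi$. Its \textit{order} is $\Oc(L) := \{a \in F : aL \subset L\}$.
\end{defi}

For an order $\Oc$ with trace dual $\Oc^\vee$, the lattice $\Oc \oplus \Oc^\vee$ is unimodular and has order $\Oc$.

The real embeddings of $F$ give $F^2 \otimes \Rb = \bigoplus_{j=1}^g \Rb^2$. The upper half plane $\Hb$ parametrizes the complex structures $J$ on $\Rb^2$ with $\det(x, Jx) > 0$ for $x \ne 0$. So each $z \in \Hb^g$ defines a complex structure $J_z = (J_{z_1}, \dots, J_{z_g})$, and for unimodular $L$ a principally polarized abelian variety
$$
A_z := \bigl((F^2 \otimes \Rb)/L,\ J_z,\ \psi\bigr)
\quad\text{with}\quad F \cap \End(A_z) = \Oc(L).
$$
After choosing a symplectic basis of $L$, we obtain a holomorphic embedding $\iota_L : \Hb^g \to \Hf_g$ into the Siegel upper half space.

\begin{rmk}
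\label{rmk:all}
Suppose $F$ acts up to isogeny on a complex principally polarized abelian variety $A$ of dimension $g$, and is fixed by the Rosati involution. The Riemann form on $H_1(A, \Qb)$ is then the trace of an alternating $F$-bilinear form. Hence $A \cong A_z$ for some unimodular $L$ and some $z \in \Hb^g$.
\end{rmk}

Let $g'$ be the largest divisor of $g$ that is smaller than $g$.

\begin{lemma}
\label{lemma:special}
The set of $z \in \Hb^g$ with $\End(A_z) \ne \Oc(L)$ is contained in a countable union of closed complex submanifolds of dimension at most $g'$.
\end{lemma}

\begin{proof}
For such a point, $J_z$ commutes with some $\varphi \in \End_\Qb(F^2) - F$. There are countably many $\varphi$, so we fix one. Let $N \subset \Rb$ be the Galois closure of $F$. With respect to the real embeddings, $\varphi$ has blocks $\varphi_{ij} \in M_2(N)$, and $\sigma(\varphi_{ij}) = \varphi_{\sigma i, \sigma j}$ for $\sigma \in \mathrm{Gal}(N/\Qb)$. The condition on $z$ reads
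$$
\varphi_{ij} J_{z_j} = J_{z_i}\varphi_{ij}, \qquad 1 \le i, j \le g.
$$

Suppose $\varphi_{ij} = 0$ for all $i \neq j$. Then $\varphi \in M_2(F)$ is not a scalar, and neither is any $\varphi_{jj}$. The centralizer of $\varphi_{jj}$ in $M_2(\Rb)$ contains at most one pair $\pm J$ of complex structures. So there is at most one $z$.

Otherwise, form the graph on $\{1, \dots, g\}$ that joins $i \neq j$ when $\varphi_{ij} \neq 0$ or $\varphi_{ji} \ne 0$. It has an edge, and the Galois group acts transitively on its vertices. So the number of its components is a proper divisor of $g$. A non-zero block $\varphi_{ij}$ is a complex linear map between complex lines. It is therefore invertible, and $z_i$ is a fixed M\"obius transform of $z_j$. Thus $z$ is determined by one coordinate from each component.
\end{proof}

The locus $\Tc_g$ is irreducible of dimension $3g - 3$. Its points are the products of Jacobians of smooth curves whose genera add up to $g$, with the product polarization \cite{Hoyt}. We denote
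\begin{equation}
\label{eq:ZL}
Z_L := \{z \in \Hb^g : A_z \in \Tc_g\}.
\end{equation}

\begin{prop}
\label{prop:red}
Let $2 \le g \le 5$. If $Z_L$ is non-empty, then infinitely many smooth curves $C$ of genus $g$ over $\overline\Qb$ satisfy $\End(\Jac(C)) \cong \Oc(L)$.
\end{prop}

\begin{proof}
The set $Z_L$ is the preimage under $\iota_L$ of an analytic subset of pure codimension $(g-2)(g-3)/2$ in the manifold $\Hf_g$. So each of its components has dimension at least $e(g)$. For $g = 2, 3, 4, 5$ we have
$$
e(g) = 2, 3, 3, 2 \quad\text{and}\quad g' = 1, 1, 2, 1,
$$
hence $e(g) > g'$. Moreover, only countably many $z$ map to $\overline\Qb$-points of $\Ac_g$. By Lemma \ref{lemma:special} and Baire's theorem, there is a $z \in Z_L$ with $\End(A_z) = \Oc(L)$ whose image in $\Ac_g$ is not algebraic. As $F$ is a field, $A_z$ is simple. It is thus the Jacobian of a smooth curve.

Spread this curve out to a smooth family over an integral variety $S$ over $\Qb$. The moduli map $S \to \Ac_g$ has infinite image. By \cite[Corollary 1.5]{Noot}, an abelian scheme over such a variety has a closed fiber with the same geometric endomorphism algebra as the generic fiber. In characteristic zero, specialization of endomorphisms has torsion-free cokernel, so the endomorphism rings agree as well. We can remove finitely many fibers of the moduli map from $S$ and repeat. This produces infinitely many curves.
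\end{proof}

\section{Hermitian Lattices and Products of Elliptic Curves}
\label{sec:herm}

Let $\omega := e^{2\pi i/3}$ and $E := \Cb/\Zb[\omega]$. Recall that an order $\Oc$ is \textit{Gorenstein} if $\Oc^\vee$ is an invertible ideal. Maximal orders and the orders $\Zb[\alpha]$ are examples.

In this section, we let $\Oc$ act on a unimodular lattice whose rank is so small that the lattice must be the standard one. This device was used by Estes and Guralnick \cite{EG} for integral symmetric matrices in degree at most four. The lattice is built by the usual class field theory argument for polarizing CM abelian varieties (see e.g.\ \cite{Howe}).

\begin{lemma}
\label{lemma:ideal}
Let $g$ be odd, $\Oc \subset F$ a Gorenstein order and $K := F(\omega)$. There are an invertible $\Oc[\omega]$-ideal $I \subset K$ and a totally positive $\delta \in F$ such that
\begin{equation}
\label{eq:ideal}
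\delta I \overline I = \Oc^\vee \otimes \Zb[\omega].
\end{equation}
\end{lemma}

\begin{proof}
Since $\Oc^\vee$ is invertible, it is generated by an idele $t$ of $F$ with trivial infinite components. We may multiply $t$ by any element of $\widehat\Oc^\times$. Let $\chi$ be the idele class character of $K/F$. It is the composite of the norm to $\Qb$ with the character of $\Qb(\omega)/\Qb$. The element $u \in \widehat\Oc^\times$ that equals $-1$ above $3$ and $1$ elsewhere satisfies $\chi(u) = (-1)^g = -1$. So we can assume $\chi(t) = 1$.

By class field theory, $t = \delta b \overline b$ with $\delta \in F^\times$ and $b$ an idele of $K$. The infinite components show that $\delta$ is totally positive. Take $I$ to be the $\Oc[\omega]$-ideal generated by $b$.
\end{proof}

\begin{prop}
\label{prop:prod}
Let $\Oc$ be a Gorenstein order in a totally real quintic field $F$. There is an embedding $F \hookrightarrow M_5(\Qb(\omega))$ by Hermitian matrices with $F \cap M_5(\Zb[\omega]) = \Oc$. In particular, there is a unimodular lattice $L$ with $\Oc(L) = \Oc$ and $Z_L \neq \emptyset$.
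\end{prop}

\begin{proof}
With $I$ and $\delta$ as in Lemma \ref{lemma:ideal}, the Hermitian form
$$
h(x, y) := \tr_{K/\Qb(\omega)}(\delta x \overline y)
$$
is positive definite, and $F$ acts by self-adjoint maps. An element $y \in K$ satisfies $h(I, y) \subset \Zb[\omega]$ if and only if $\delta I \overline y \subset \Oc^\vee \otimes \Zb[\omega]$. By \eqref{eq:ideal}, this means $y \in I$. So $(I, h)$ is a self-dual $\Zb[\omega]$-lattice of rank five.

By Feit's classification \cite{Feit}, a positive definite self-dual Hermitian $\Zb[\omega]$-lattice of rank at most five has an orthonormal basis. In such a basis, $F$ acts by Hermitian matrices. The integral ones among them form the ring $F \cap \Oc[\omega] = \Oc$, since $I$ is invertible.

Finally, $\End(E^5) = M_5(\Zb[\omega])$, and the Rosati involution of the product polarization is the conjugate transpose. As $E^5 \in \Tc_5$, the last claim follows from Remark \ref{rmk:all}.
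\end{proof}

\section{Cycle Class Calculations}
\label{sec:class}

In this section $g = 5$, and we show that $Z_L \ne \emptyset$ for every unimodular $L$. Cohomology is taken with rational coefficients, and $\lambda_i$ is the $i$-th Chern class of the Hodge bundle. The first lemma combines several known results.

\begin{lemma}
\label{lemma:class}
The class of $\Tc_5$ in $H^6(\Ac_5)$ is a positive multiple of $3\lambda_1\lambda_2 - 2\lambda_3$.
\end{lemma}

\begin{proof}
Let $\overline\Ac_5$ be a projective toroidal compactification that is smooth as an orbifold, with normal crossing boundary. Let $\Ac_5^*$ be the Satake compactification. The class $[\Tc_5]$ is the restriction of the class of the closure $\overline\Tc_5 \subset \overline\Ac_5$. By the decomposition theorem for $\overline\Ac_5 \to \Ac_5^*$, it therefore comes from $IH^6(\Ac_5^*)$. For $g \le 5$, the intersection cohomology of $\Ac_g^*$ is the tautological ring, which is generated by the $\lambda_i$ (see \cite{HT} and Ta\"ibi's appendix to it). Hence $[\Tc_5] = P(\lambda)$ for a polynomial $P$.

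The class $[\overline\Tc_5] - P(\lambda) \in H^6(\overline\Ac_5)$ vanishes on $\Ac_5$, so it is a Gysin image from the normalization of the boundary. The class $\lambda_5$ restricts to zero on the boundary \cite{CMOP}. Consequently
$$
\int_{\overline\Tc_5} \gamma\lambda_5 = \int_{\overline\Ac_5} P(\lambda)\gamma\lambda_5
$$
for every polynomial $\gamma$ in the $\lambda_i$. These identities characterize the tautological projection of $\Tc_5$ \cite{CMOP}. It was computed by Faber \cite{Faber} to be $72\lambda_1\lambda_2 - 48\lambda_3$, up to a positive factor that depends on the conventions for orbifold classes.
\end{proof}

\begin{prop}
\label{prop:meet}
If $g = 5$, then $Z_L$ is non-empty for every unimodular lattice $L \subset F^2$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a torsion-free subgroup of finite index in the stabilizer of $L$ in $\SL_2(F)$. The embedding $\iota_L$ induces a map $\pi : X := \Gamma\backslash\Hb^5 \to \Ac_5$. If $Z_L$ were empty, the image of $\pi$ would miss $\Tc_5$, and $\pi^*[\Tc_5]$ would vanish.

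Under the action of $F$, the pullback of the Hodge bundle splits into five line bundles. Their Chern forms are
$$
\eta_j = \frac{dx_j \wedge dy_j}{4\pi y_j^2}, \qquad z_j = x_j + iy_j.
$$
Put $\eta := \eta_1 + \dots + \eta_5$. Since $\eta_j^2 = 0$, the class $\pi^*\lambda_k$ is represented by $\eta^k/k!$. Therefore $\pi^*(3\lambda_1\lambda_2 - 2\lambda_3)$ is represented by
\begin{equation}
\label{eq:76}
\left(\frac32 - \frac13\right)\eta^3 = \frac76\,\eta^3.
\end{equation}

The Baily--Borel compactification of $X$ is projective, and adds only finitely many points. Two general hyperplanes thus cut out a compact threefold in $X$. The form $\eta$ is K\"ahler, so \eqref{eq:76} has positive integral over this threefold. By Lemma \ref{lemma:class}, we get $\pi^*[\Tc_5] \ne 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We treat the two parts in turn.

\begin{proof}[Proof of Theorem \ref{thm:main} in characteristic zero]
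By Prop.\ \ref{prop:red}, it suffices to find a unimodular lattice $L$ with $\Oc(L) = \Oc$ and $Z_L \neq \emptyset$.

For $g \le 4$, take $L = \Oc \oplus \Oc^\vee$. If $g \le 3$, then $Z_L = \Hb^g$. If $g = 4$, then $\Tc_4$ is the zero set of the Schottky form, a Siegel modular form of weight $8$ \cite{Igusa}. Its pullback to $\Hb^4$ is a Hilbert modular form of weight $8$. If it had no zero, its inverse would be a non-zero holomorphic Hilbert modular form of negative weight by the Koecher principle. No such form exists.

For $g = 5$, Prop.\ \ref{prop:prod} provides $L$ when $\Oc$ is Gorenstein. For any other order, apply Prop.\ \ref{prop:meet} to $\Oc \oplus \Oc^\vee$.
\end{proof}

\begin{rmk}
For $\Oc = \Oc_F$ or $\Oc = \Zb[\alpha]$, this proof does not use section \ref{sec:class}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main} in characteristic $p$]
Let $\Ac$ be the moduli space over $\overline\Fb_p$ of principally polarized abelian fivefolds with level $4$ structure. It is smooth of dimension $15$. The products of Jacobians form a closed subset $\Tc \subset \Ac$ of pure codimension $3$. Let $\Xc$ be the scheme that parametrizes in addition an action of $\Oc_F$ fixed by the Rosati involution. The forgetful map $\Xc \to \Ac$ is finite.

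Since $p \equiv 1 \pmod 3$, the curve $E$ reduces to an ordinary elliptic curve $E_p$ with endomorphism ring $\Zb[\omega]$. Prop.\ \ref{prop:prod} for $\Oc_F$ gives a point $x \in \Xc$ with abelian variety $E_p^5$. The \'etale $p$-adic Tate module of this variety is
$$
T = I \otimes_{\Zb[\omega]} T_p(E_p),
$$
which is free of rank one over $R := \Oc_F \otimes \Zb_p$. By Serre--Tate theory \cite{Katz}, the completion of $\Xc$ at $x$ is the formal torus $\mathrm{Hom}(T \otimes_R T, \widehat{\mathbb G}_m)$, of dimension five. Therefore the preimage of $\Tc$ in $\Xc$ has an irreducible component $W$ through $x$ with $\dim W \ge 2$.

Let $A$ be the geometric generic fiber over $W$. It is ordinary, and we claim that it is simple. The field $F$ acts up to isogeny on each isotypic factor $B$ of $A$, so $5$ divides $2\dim B$. Hence $A$ is isotypic. If it is not simple, it is isogenous to the fifth power of an ordinary elliptic curve $E'$.

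A finite subgroup scheme of $E'^5$ is the product of an \'etale group and a multiplicative group, so it is defined over the algebraic closure of $\Fb_p(j(E'))$. Then $A$ and its polarization are also defined over this field, which has transcendence degree at most one. But the image of $W$ in $\Ac$ has dimension at least two. This proves the claim.

It follows that $A$ is the Jacobian of a smooth curve. So a dense open subset of $W$ parametrizes Jacobians of smooth ordinary curves, and its closed points give infinitely many of them.
\end{proof}

\section{Evidence for Conjecture \ref{conj:6}}

For $g = 6$, the intersection is expected to be finite, so a product of elliptic curves need not deform to a smooth Jacobian. Such a product need not exist either.

\begin{rmk}
Suppose $\Oc_F$ embeds into $M_g(\Zb[\omega])$ by Hermitian matrices. The upper left entry is a linear form $a \mapsto \tr_{F/\Qb}(\nu a)$, where $\nu \in \Oc_F^\vee$ is totally positive of trace one. For the sextic field of discriminant $453789$, Bogo and Li \cite{BL} computed that the Hecke Eisenstein series of weight two restricts on the diagonal to the theta series of the Leech lattice. The coefficient of $q$ in this restriction is zero, and it is a sum of positive terms indexed by such $\nu$. So the analogue of Prop.\ \ref{prop:prod} fails in degree six.
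\end{rmk}

What we can prove is the following.

\begin{thm}
\label{thm:six}
For all but finitely many isomorphism classes of orders $\Oc$ in primitive totally real sextic fields $F$, there are a smooth curve $C$ of genus six over $\overline\Qb$ and an embedding $F \hookrightarrow \End(\Jac(C)) \otimes \Qb$ with $F \cap \End(\Jac(C)) = \Oc$.
\end{thm}

The proof combines transversality with equidistribution, following the pattern of \cite{TT}. Primitivity plays the same role as in Elgamal's work on symmetric integer matrices \cite{Elgamal}. Let $G := \Sp_{12}(\Rb)$, $\Gamma := \Sp_{12}(\Zb)$ and $H := \SL_2(\Rb)^6 \subset G$. The diagonal matrices in $\Hf_6$ form an $H$-orbit $D \cong \Hb^6$.

\begin{lemma}
\label{lemma:trans}
There is a non-empty open set $\Omega \subset G$ such that $\gamma D$ contains the period matrix of a smooth curve for every $\gamma \in \Omega$.
\end{lemma}

\begin{proof}
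Let $\tau$ be a period matrix of a non-hyperelliptic curve $C$ of genus six, and put $U := H^0(C, K_C)^*$. The tangent space of $\Hf_6$ at $\tau$ is $\Sym^2 U$. By Max Noether's theorem, the period matrices of nearby curves form a submanifold $M$ of codimension six. Its conormal space at $\tau$ is spanned by six linearly independent quadratic forms $q_1, \dots, q_6$ on $U$.

For every basis $v_1, \dots, v_6$ of $U$ that is orthonormal for the Hodge metric, some translate of $D$ passes through $\tau$ with tangent space spanned by $v_1^2, \dots, v_6^2$. This translate is transverse to $M$ exactly when $\det(q_i(v_j)) \neq 0$. The determinant is a non-zero polynomial on $U^6$, because the functions $q_i$ are linearly independent. Since $\mathrm U(6)$ is Zariski dense in $\GL_6(\Cb)$, it is non-zero at some orthonormal basis. A transverse intersection persists under small translations.
\end{proof}

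\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $L = \Oc \oplus \Oc^\vee$, with a symplectic basis. There is a $\gamma_L \in G$ with $\gamma_L H \gamma_L^{-1} = \SL_2(F \otimes \Rb)$ and $\iota_L(\Hb^6) = \gamma_L D$. Put $x_L := \Gamma\gamma_L$. The orbit $x_LH \subset \Gamma\backslash G$ is closed, and carries an invariant probability measure $\mu_L$. This orbit determines $\Oc$ up to isomorphism, as the commutant of $\gamma_LH\gamma_L^{-1}$ in $M_{12}(\Zb)$.

Suppose that $S \supset H$ is a closed connected subgroup and that $x_LS$ is closed of finite volume. We claim that $S = H$ or $S = G$. Writing $\Rb^{12} = \bigoplus_j V_j$ for the decomposition under $H$, we have
$$
\mathfrak{sp}_{12} = \mathrm{Lie}(H) \oplus \bigoplus_{i < j} V_i \otimes V_j.
$$
The summands $V_i \otimes V_j$ are irreducible and pairwise non-isomorphic under $H$. For distinct $i, j, k$, the bracket of $V_i \otimes V_j$ and $V_j \otimes V_k$ is $V_i \otimes V_k$. Hence $S$ is the product of the symplectic groups attached to the blocks of a partition of $\{1, \dots, 6\}$. By Borel's density theorem, the commutant of $\gamma_LS\gamma_L^{-1}$ is defined over $\Qb$. Its rational points form a subfield of $F$, whose degree is the number of blocks. As $F$ is primitive, the claim follows.

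The group $H$ is semisimple without compact factors, and has finite centralizer in $G$. So \cite[Theorem 1.3]{EMV} applies. It gives $\kappa, V_0 > 0$ and a Sobolev norm $\|\cdot\|$, independent of $L$, with the following property. For each $V \ge V_0$, there is a group $S$ as above with $\mathrm{vol}(x_LS) \le V$ and
\begin{equation}
\label{eq:EMV}
\left|\int f\, d\mu_L - \int f\, d\mu_{x_LS}\right| \le V^{-\kappa}\|f\|,
\qquad f \in C_c^\infty(\Gamma\backslash G).
\end{equation}
Here $\mu_{x_LS}$ is the invariant probability measure on $x_LS$.

Fix a non-zero $f \ge 0$ supported in the image of $\Omega$. Then fix $V$ so large that the right side of \eqref{eq:EMV} is less than the mean of $f$ over $\Gamma\backslash G$. Only finitely many closed $H$-orbits have volume at most $V$ \cite[section 11]{EMV}. For all other orders we must have $S = G$, and so $\int f\, d\mu_L > 0$.

Thus $\Gamma\gamma_LH$ meets $\Omega$. By Lemma \ref{lemma:trans}, some $A_z$ is the Jacobian of a smooth curve. It satisfies $F \cap \End(A_z) = \Oc$. Specializing as in the proof of Prop.\ \ref{prop:red} gives a curve over $\overline\Qb$.
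\end{proof}

By the proof of Lemma \ref{lemma:special}, a Jacobian in Theorem \ref{thm:six} can fail \eqref{eq:main} only if it lies on a special subvariety of $\Ac_6$ of dimension at most one. Excluding this unlikely intersection is what remains of Conjecture \ref{conj:6}.

\end{document}
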